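\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand\ex{\mathrm{ex}}

\title{On the Tur\'an number of general forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,F)$ be the largest number of edges in an $n$-vertex graph with no copy of $F$. For every forest $F$ we give a lower bound on $\ex(n,F)$ by joining an independent set to disjoint cliques. We prove that this bound is sharp, up to an additive constant, for every sufficiently large forest with $q$ edges and maximum degree at most $q^{1/12}$. With no condition on degrees, it is also sharp whenever the order of the largest component and the size of the smallest color class differ by a large constant factor. The leading term was previously known for special families, such as the linear forests and star forests of Lidick\'y, Liu and Palmer [Electronic Journal of Combinatorics 20(2):P62, 2013].
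\end{abstract}

\section{Introduction}

We write $|G|$ for the order of a graph $G$, $e(G)$ for its number of edges and $\Delta(G)$ for its maximum degree. The disjoint union of $k$ copies of $G$ is $k\cdot G$. A forbidden forest $F$ is assumed to have no isolated vertices. We let $t(F)$ be the order of its largest component, and $\sigma(F)$ the least size of a color class in a proper $2$-coloring of $F$. A \emph{centroid} of a tree $T$ is a vertex whose deletion leaves components, called \emph{branches}, of order at most $|T|/2$. Every tree has one. In a rooted tree each vertex counts as its own descendant.

The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $F$-free graph of order $n$. For a forest it is at most linear in $n$, and the basic problem is to find the coefficient. Erd\H{o}s and Gallai \cite{EG} did this for paths. The Erd\H{o}s--S\'os Conjecture, which extends their bound to all trees, was proved in 2026 by GPT-6 Astra. We use it throughout.

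\begin{theorem}[see \cite{AB,Fr,RS}]\label{ES}
If $T$ is a tree of order $t\ge2$, then $\ex(n,T)\le\frac{t-2}{2}n$.
\end{theorem}

For disconnected forests the answer depends on the shapes of the components, and it has been found one family at a time. Matchings were treated in \cite{EG}. Following work of Gorgol \cite{Go}, Bushaw and Kettle \cite{BK} treated disjoint copies of a path. Assuming Theorem~\ref{ES}, they also treated forests in which each component has equal color classes. Lidick\'y, Liu and Palmer \cite{LLP} settled linear forests, star forests and forests with components of order four. Unions of paths and stars were handled by Fang, Chen and You \cite{FCY} and by Zhang \cite{Zh}.

We give a formula that allows components of any shape. A \emph{$c$-separator} of $F$ is an independent set $S$ such that every component of $F-S$ has at most $c$ vertices. Let $s_c(F)$ be the least size of a $c$-separator. In particular $s_1(F)=\sigma(F)$.

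\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $F$ be a forest with $t=t(F)$, $\sigma=\sigma(F)$ and $\Delta=\Delta(F)$. Suppose that
\[
\text{\rm(i) }\ \sigma\ge100t,\qquad\text{or}\qquad
\text{\rm(ii) }\ t\ge C\sigma,\qquad\text{or}\qquad
\text{\rm(iii) }\ \max\{\sigma,t\}\ge C\Delta^{10}.
\]
Then
\begin{equation}\label{formula}
\ex(n,F)=\max_{1\le c<t}\left\{s_c(F)+\frac{c-3}{2}\right\}n+O_F(1).
\end{equation}
\end{theorem}

Since $e(F)\le\Delta\sigma$, condition (iii) holds when $e(F)\ge C\Delta^{11}$. Since $|F|\le\sigma t$, condition (ii) holds when $|F|\ge C\sigma^2$. This gives the first of the following consequences. The second concerns the problem of disjoint copies studied in \cite{BK,Go}.

\begin{corollary}
\begin{enumerate}
\item[(a)] For every $q$, formula \eqref{formula} holds for all but finitely many forests with $\Delta(F)\le q$ or $\sigma(F)\le q$.
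\item[(b)] Let $T$ be any tree of order $t\ge2$. Then
\[\ex(n,k\cdot T)=\max_{1\le c<t}\left\{k\,s_c(T)+\frac{c-3}{2}\right\}n+O_{k,T}(1)\]
whenever $k\ge100t/\sigma(T)$ or $k\le t/(C\sigma(T))$. If $t\ge C\Delta(T)^{10}$, this holds for every $k$.
\end{enumerate}
\end{corollary}

A second reason to look for such a formula is a conjecture of Goldberg and Magdon-Ismail \cite{GM} on the average degree that forces a forest, which was disproved in \cite{LLP}. We conjecture that \eqref{formula} holds for every forest, and so is the correct extension of Theorem~\ref{ES}. It agrees with the results of \cite{BK,LLP}. We do not prove it when $\sigma$ and $t$ are within a constant factor of each other and $\Delta$ is at least of order $\sigma^{1/10}$. Nor do we determine the bounded term, which is known exactly for the families in \cite{BK,LLP}.

Section~\ref{sec:general} gives the construction and the lemmas that apply to all forests. Parts (i), (ii) and (iii) of Theorem~\ref{main} are proved in Sections~\ref{sec:components}, \ref{sec:class} and~\ref{sec:degree}. The constants and the exponent $10$ have not been optimized.

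\section{Arbitrary forests}\label{sec:general}

We start with the construction. For $1\le c<t(F)$, take an independent set $I$ of $s_c(F)-1$ vertices and join it to all other vertices. Divide the other vertices into cliques of order $c$ and at most one smaller clique. A copy of $F$ would meet $I$ in a $c$-separator, so this graph is $F$-free. It has $(s_c(F)-1+\frac{c-1}2)n-O(1)$ edges, which proves the lower bound in \eqref{formula} for every forest.

For the upper bound put
\[\rho(F)=\max_{1\le c<t(F)}\{2s_c(F)+c-3\}.\]
Call $(F,d)$ a \emph{bad pair} if $d\ge\rho(F)$ is an integer and $\ex(n,F)-dn/2$ is not bounded above. We must show that $(F,\rho(F))$ is not bad. The notation introduced below is used whenever a bad pair is under discussion.

Let $F$ have components $T_1,\dots,T_k$ of orders $t=t_1\ge\dots\ge t_k$. Let $X$ consist of a smaller color class of each component, so that $|X|=\sigma$, and let $Y=V(F)\setminus X$. Let $\Delta\ge2$ be an integer upper bound on the degrees of $F$, and put $D=\lfloor d/2\rfloor+1$. Taking $c=1$ and $c=t_i-1$ in the definition of $\rho$ gives
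\begin{equation}\label{basic}
\sigma\le D,\qquad t_i\le d+4-2i,\qquad |F|\le(\Delta+1)\sigma\le2\Delta D.
\end{equation}
In particular $k\ge2$, by Theorem~\ref{ES}.

For $0\le r<D$, call a set \emph{$r$-admissible} if it is a $(d-2r+2)$-separator of size at most $r$. The definition of $\rho$ gives $s_{d-2r+2}(F)\le r$. Moreover,
\begin{equation}\label{few}
\text{some $r$-admissible set differs from $X$ in at most $D-r$ components of $F$.}
\end{equation}
To see this, start with $X$ and switch to a smallest separator in one component at a time, using only components where this reduces the size, until the size is at most $r$.

Take a sequence of $F$-free graphs $G$, with $n=|G|$, whose \emph{surplus} $e(G)-dn/2$ tends to infinity. Deleting a vertex of degree at most $d/2$ does not decrease the surplus, so we may assume that $G$ has minimum degree at least $D$. A component with positive surplus contains each $T_i$, so there are fewer than $k$ such components. Keeping the best one, we may assume that $G$ is connected. Also $e(G)\le|F|n$, since otherwise $F$ embeds greedily in a subgraph of minimum degree at least $|F|$. The word \emph{bounded} always refers to this sequence, and $G$ is always taken far enough along it.

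Let $s\ge0$ be the largest integer such that the number of common neighbors of an $s$-set in $G$ is not bounded. After passing to a subsequence, each $G$ has an $s$-set $U$ whose number of common neighbors tends to infinity, while every $(s+1)$-set has at most $\kappa$ common neighbors, for a constant $\kappa$. Since $G$ is $F$-free, $s<\sigma$. Put
\[m=D-s\ge1.\]
As $\sigma-m\le s$, our usual aim will be to embed $m$ vertices of $X$ outside $U$.

Let $S$ be independent in $F$. A vertex of $S$ is \emph{free} if all its neighbors are isolated in $F-S$. Suppose that $|S|\le s$, that the non-free vertices of $S$ have been embedded in $U$, and that the non-isolated vertices of $F-S$ have been embedded outside $U$, respecting all edges among these vertices. Then we obtain a copy of $F$ by placing the free vertices on unused vertices of $U$, and the isolated vertices on unused common neighbors of $U$. We call this \emph{completing the embedding from $S$}.

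Our first lemma describes $G$ near the common neighbors of $U$.

\begin{lemma}\label{model}
There is an infinite $F$-free graph $\Gamma$, whose vertices are called heavy or light, with the following properties.
\begin{enumerate}
\item[(a)] The light vertices induce infinitely many disjoint copies of a graph $J$, and corresponding vertices in different copies have the same heavy neighbors.
\item[(b)] Every light vertex has at least $D$ neighbors, at least $m$ of which are light.
\item[(c)] Some vertex $v^*$ of $J$ has $s$ heavy neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex of $G$ a list of $D$ distinct neighbors. For common neighbors of $U$, let the list begin with $U$ in a fixed order. For a word $\omega$ over $\{1,\dots,D\}$, let $v_\omega$ be the vertex reached from $v$ by following the lists as $\omega$ prescribes.

A \emph{pattern of depth $j$} is an equivalence relation on the words of length at most $j$, with some classes declared heavy. Distinct common neighbors $v^1,\dots,v^N$ of $U$ \emph{realize} it if $v^a_\omega=v^b_{\omega'}$ holds exactly when $\omega$ and $\omega'$ are equivalent and either $a=b$ or their class is heavy.

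The sunflower lemma \cite{ER} says that a large enough family of sets of bounded size has any prescribed number of members whose pairwise intersections all equal one kernel. Apply it to the sets $\{v_\omega:|\omega|\le j\}$. Then apply the pigeonhole principle to the equalities among the $v_\omega$ and to the positions of the kernel vertices. Since there are finitely many patterns of depth $j$, one of them is realized, in suitable graphs $G$, for every $N$. Its restrictions have the same property. By K\H{o}nig's lemma there is a pattern on all finite words whose restrictions all have this property.

Let $\Gamma$ have one vertex for each heavy class, and copies $1,2,\dots$ of each other class. For all $\omega$, $i$ and $a$, join copy $a$ of $[\omega]$ to copy $a$ of $[\omega i]$, where every copy of a heavy class means the class itself. Each finite subgraph of $\Gamma$ occurs in some $G$. So $\Gamma$ is $F$-free, and by the choice of $s$ no light vertex has $s+1$ heavy neighbors. This proves (a) and (b). The empty word gives (c).
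\end{proof}

We return to $G$. Let $A$ be the set of vertices outside $U$ with at least $D/2$ neighbors in $U$, and let $P=V(G)\setminus(U\cup A)$. An \emph{$A$-star} is a star in $G-U$ with $\Delta$ leaves, all in $A$. A set of vertices of $F$ is \emph{scattered} if its members are at pairwise distance at least $5$. We call $F$ \emph{flexible} if the following hold.
\begin{enumerate}
\item[(F1)] There is a scattered set $X_1\subseteq X$ of size $m$ with at most $D/2$ vertices at distance exactly $2$ from it.
\item[(F2)] For each $s\le r<D$ there is an $r$-admissible set whose free vertices include a scattered set $X_0$ of size $m$, and also $3\Delta$ vertices at distance more than $2$ from $X_0$.
\end{enumerate}
The next lemma will finish the proofs of both (i) and (iii).

\begin{lemma}\label{finish}
If $F$ is flexible, then $G$ has no $m$ disjoint $A$-stars, and $|P|$ is not bounded.
\end{lemma}

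\begin{proof}
Given $m$ disjoint $A$-stars, place $X_1$ on their centers and the neighbors of $X_1$ on their leaves. Each vertex at distance $2$ from $X_1$ has exactly one embedded neighbor, so these vertices can be placed greedily in $U$. Completing the embedding from $X\setminus X_1$ gives a contradiction.

Now suppose that $|P|$ is bounded. Then the $m$th largest degree of a vertex outside $U$ is bounded, as otherwise there would be $m$ disjoint $A$-stars. Passing to a subsequence, we find a set $Z$ of $z<m$ vertices outside $U$ whose degrees tend to infinity, while all degrees outside $U\cup Z$ are bounded. Only boundedly many vertices outside $U\cup Z$ have at least $\Delta$ neighbors in $A\setminus Z$, again because there are no $m$ disjoint $A$-stars.

Delete from $G-U-Z$ these vertices, the vertices of $P$ and the neighbors of $P\setminus Z$. Call the remaining graph $H$. We have deleted boundedly many vertices, each of bounded degree. A vertex of $H$ has fewer than $\Delta$ neighbors in $G-U-Z$. It therefore has more than $D-z-\Delta>s-\Delta$ neighbors in $U$.

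Put $r=s+z$ and $c=d-2r+2\ge2$. For $u\in U$ let $\nu_u$ be the number of non-neighbors of $u$ in $H$, and let $\nu=\sum_u\nu_u$. Since $e(G)\le e(H)+r|H|-\nu+O(1)$, we have
\[e(H)-\nu-\frac{c-2}{2}|H|\longrightarrow\infty.\]
Call $u$ \emph{good} if $\Delta\nu_u\le\nu$. Fewer than $\Delta$ vertices of $U$ are not good. Deleting from $H$ the non-neighbors of a good vertex and any $|F|$ further vertices removes at most $\nu+\Delta|F|$ edges. By Theorem~\ref{ES}, the neighborhood in $H$ of a good vertex thus contains every tree of order at most $c$, even if $|F|$ given vertices must be avoided.

Take the $r$-admissible set from (F2) and remove $z$ vertices of $X_0$ from it. The resulting set $S$ has at most $s$ vertices, at least $3\Delta$ of which are free. The removed vertices are the centers of $z$ star components of $F-S$. Embed these stars with centers in $Z$ and leaves in $H$.

Root each component of $F$. We embed the non-free vertices of $S$ and the other nontrivial components of $F-S$ in order of distance from the root.

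When a non-free vertex is reached, at most two of its neighbors are embedded, namely its parent and one leaf of the $z$ stars. Place it on an unused good vertex of $U$ adjacent to their images. This is possible because fewer than $3\Delta$ vertices of $U$ are unsuitable and fewer than $s-3\Delta$ are used.

When a component is reached, its only embedded neighbor, if any, is the parent of its top vertex. This parent lies on a good vertex $u$. If there is no parent, let $u$ be any good vertex. Embed the component on unused neighbors of $u$ in $H$.

Completing the embedding from $S$ gives $F\subseteq G$, a contradiction.
\end{proof}

\section{Forests with small components}\label{sec:components}

Here we prove Theorem~\ref{main}(i). Suppose that $\sigma\ge100t$ and that $(F,\rho(F))$ is bad. Then $D\ge100t$, and we may take $\Delta=t$. We have $m<t$, since otherwise each $T_i$ embeds greedily in its own copy of $J$. Hence $\sigma>s>0.99D$.

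\begin{claim}\label{cl:spread}
Any $2m$ or fewer components of $F$ together contain fewer than $D/10$ vertices of $X$.
\end{claim}

\begin{proof}
If not, some union $F'$ of at most $2m$ components contains between $D/10$ and $D/10+t$ vertices of $X$. We will embed $F'$ in $\Gamma$ with all its $Y$-vertices and at least $m$ of its $X$-vertices light. As $\sigma-m\le s$, the rest of $X$ then fits on unused heavy neighbors of $v^*$, and the rest of $Y$ on new copies of $v^*$. This will be a contradiction.

Call a vertex of $J$ \emph{rich} if it has at least $D/2$ heavy neighbors. Some vertex $w$ of $J$ has a set $V_0$ of $m$ rich neighbors. Otherwise the vertices that are not rich induce a nonempty graph of minimum degree at least $D/2-m\ge t$, whose copies contain $F$.

Root each component of $F'$ in $Y$. An $X$-vertex of $F'$ is \emph{small} if its degree is at most $m$, and is an \emph{end} if it has no grandchild. As $e(F')\le2mt$, all but at most $2t$ of the $X$-vertices are small. Let $Y_0$ be the set of parents of small vertices. We choose a set $X'$ of at least $m$ small vertices.

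\medskip\noindent\textbf{Case (1):} $|Y_0|\ge2m$.
Choose one small child of each vertex of $Y_0$. Their depths are odd. Keep those whose depth has the more common residue modulo $4$. The resulting set $X'$ has at least $m$ vertices, no two with a common neighbor.

\medskip\noindent\textbf{Case (2):} $|Y_0|<2m$.
An $X$-vertex that is not an end has a child which is the parent of an $X$-vertex. So there are at most $2m+2t$ such vertices, and at least $D/10-6t\ge4t$ small ends. Suppose that $y\in Y_0$ has $e_y$ small ends among its children. Their degrees sum to at most $t$, so the $\lfloor e_ym/t\rfloor$ of lowest degree have degree sum at most $m$. Put these in $X'$. Then $|X'|\ge4m-|Y_0|\ge m$.

\medskip
Let $S=(X\cap V(F'))\setminus X'$. Every component of $F'-S$ has its top vertex in $Y$. In Case (1) the component is a single vertex, or a star with center in $X'$ and at most $m$ leaves. In Case (2) it has at most $m+1$ vertices, and only its top vertex has neighbors in $S$.

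Embed $F'$ from the roots downwards, using a new copy of $J$ for each component of $F'-S$. Place the top vertex on a vertex of $V_0$ adjacent to the image of its parent, if it has one. In Case (1) place the center on $w$ and the other leaves on $V_0$. In Case (2) continue greedily in $J$. Every vertex with a child in $S$ now lies on $V_0$. Place those children on unused heavy neighbors, which exist because $|S|<D/2$. Each heavy vertex used has a neighbor in $V_0$, so the process can continue until $F'$ is embedded.
\end{proof}

It follows that $k>2m$ and that $F$ is flexible. For (F1), take one $X$-vertex from each of $m$ components. For (F2), take the set in \eqref{few}, and choose one $X$-vertex from each of $m$ components in which that set agrees with $X$. At most $2m$ components are involved. The others contain more than $0.89D\ge3\Delta$ vertices of $X$, all free.

\begin{claim}
$|P|$ is bounded.
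\end{claim}

\begin{proof}
Embed components of $F$ disjointly in $G[P]$ for as long as possible. Let $W$ consist of the vertices used, together with the vertices of a maximal family of disjoint $A$-stars. By Lemma~\ref{finish}, $|W|$ is bounded. The graph $G[P\setminus W]$ is $T_i$-free for some $i$, so its degree sum is at most $t|P|$.

Any $2t$ vertices of $W$ have boundedly many common neighbors. Indeed, some components of $F$ together contain between $m$ and $2t$ vertices of $X$. If there were many common neighbors, we could place these $X$-vertices on the $2t$ vertices, the rest of $X$ on $U$, and $Y$ on common neighbors.

So all but boundedly many vertices of $P\setminus W$ have fewer than $2t$ neighbors in $W$. They also have fewer than $D/2$ neighbors in $U$ and fewer than $t$ in $A\setminus W$. Hence they have at least $D/2-3t\ge2t$ neighbors in $P\setminus W$. This gives $2t(|P|-O(1))\le t|P|$.
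\end{proof}

The last claim contradicts Lemma~\ref{finish}, and Theorem~\ref{main}(i) follows. \qed

\section{Forests with a small color class}\label{sec:class}

From the definition, $\rho(F-T_i)\le\rho(F)$ for all $i$. Also $\rho(F-T_1)\le\rho(F)-2$, because $s_c(T_1)\ge1$ for $c<t_2$. Call a bad pair $(F,d)$ \emph{minimal} if
\begin{itemize}
\item no pair $(F-T_i,d)$ is bad, and
\item either $t_1<d/3$ or $(F-T_1,d-2)$ is not bad.
\end{itemize}
Every bad pair leads to a minimal one by successive deletions of these two kinds. Put $\eta=10^{-6}$, and let $\Delta_Y$ be the largest degree of a vertex of $Y$.

\begin{lemma}\label{large-s}
In a minimal bad pair with $D$ larger than an absolute constant, $s+\Delta_Y>2\eta D$.
\end{lemma}

Part (ii) follows at once, so we deduce it before proving the lemma.

\begin{proof}[Proof of Theorem~\ref{main}(ii) using Lemma~\ref{large-s}]
If $(F,\rho(F))$ is bad, we reach a minimal bad pair after fewer than $\sigma(F)$ deletions. In it, $d\ge t(F)-2-2\sigma(F)\ge(C-4)\sigma(F)$, while $s+\Delta_Y\le2\sigma(F)$. For large $C$ this contradicts Lemma~\ref{large-s}.
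\end{proof}

For Lemma~\ref{large-s} we need to embed trees with a prescribed root. We count orderings of the host graph with one marked edge, and rearrange blocks of these orderings. This idea comes from the proof of Theorem~\ref{ES} and its simplifications \cite{AB,Fr,RS}. We use it in a form that also records where a greedy embedding goes.

Let $H$ be a graph of order $h$, let $Z\subseteq V(H)$, and let $R$ be a tree of order $r\ge2$ with color classes $X_R$ and $Y_R$. Vertices of $X_R$ may be placed only in $Z$, and vertices of $Y_R$ anywhere. When $x$ is placed on $w$, its \emph{candidates} are all neighbors of $w$ if $x\in X_R$, and the neighbors of $w$ in $Z$ if $x\in Y_R$. List $V(R)$ as $x_1,\dots,x_r$ so that each $x_i$ with $i\ge2$ has exactly one earlier neighbor, its \emph{parent}.

A \emph{start} is an ordering $v_1,\dots,v_h$ of $V(H)$ with an index $j$ such that $x_1$ may be placed on $v_1$, and $v_j$ is then a candidate of $x_1$. There are $(h-1)!\sum_{w\in Z}\deg(w)$ starts. Given a start, place $x_1$ on $v_1$ and $x_2$ on $v_j$. For $i\ge3$, place $x_i$ on the first candidate of its parent that comes after the image of $x_{i-1}$. The start \emph{succeeds} if all of $R$ is placed. Its \emph{head} is the sequence $(v_2,\dots,v_{j-1})$, and its \emph{tail} is the sequence after the image of $x_r$.

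\begin{lemma}\label{symmetry}
Let $x\in V(R)$, let $w\in V(H)$ and let $\pi$ be a sequence of vertices. The number of successful starts that place $x$ on $w$ and have tail $\pi$ is at most the number of starts, for a list beginning with $x$, that have $v_1=w$ and head $\pi$.
\end{lemma}

\begin{proof}
Fix an embedding of $R$, a head and a tail. A start that produces them is specified by arranging the remaining vertices in sequences $B_3,\dots,B_r$, possibly empty, where $B_i$ is skipped just before $x_i$ is placed. The only condition is that $B_i$ contains no candidate of the parent of $x_i$.

Whatever the list, each vertex $y$ is the parent of exactly $\deg_R(y)-1$ of $x_3,\dots,x_r$. So the number of these starts does not depend on the list. It is also unchanged when head and tail are exchanged. Make this exchange, pass to a list beginning with $x$, and sum over the embeddings and the other sequence.
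\end{proof}

The first consequence is the Erd\H{o}s--S\'os count with the two color classes kept apart, much as in the proofs for antidirected trees in \cite{Fr,RS}.

\begin{lemma}\label{unbalanced}
If $H$ is $R$-free, then $\sum_{w\in Z}\deg(w)\le(|Y_R|-1)|Z|+(|X_R|-1)h$.
\end{lemma}

\begin{proof}
Every start fails. Suppose that it first fails to place $x_i$, whose parent is $x$. Then it succeeds for the tree on $x_1,\dots,x_{i-1}$, with no candidate of $x$ in its tail. By Lemma~\ref{symmetry}, such starts are at most as numerous as the starts beginning with $x$ whose head contains no candidate of $x$.

In a start of the latter kind the ordering determines $j$. So there are at most $|Z|(h-1)!$ of them if $x\in X_R$, and at most $h!$ if $x\in Y_R$. Sum over $i$, using $\sum_{x\in X_R}(\deg_R(x)-1)=|Y_R|-1$ and the symmetric identity.
\end{proof}

A vertex $v$ of $H$ \emph{supports} a rooted tree if the tree embeds in $H$ with its root on $v$.

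\begin{lemma}\label{rooted}
Let $D$ be large and let $Q$ be a rooted tree of order $q\le D$. Suppose that $H$ has $n_0$ vertices of degree less than $0.9D$ and $n_1$ vertices of degree less than $1.4D$. Then all but at most $500(n_1+Dn_0)+h/D^3$ vertices of $H$ support $Q$.
\end{lemma}

\begin{proof}
Let $N$ be the set of vertices of degree at least $0.9D$ that do not support $Q$. We may assume $N\ne\emptyset$, so $q\ge3$ and $h$ is large. Take $Z=V(H)$ and list $Q$ beginning with its root. There are at least $D|N|(h-1)!/30$ starts with $v_1\in N$ and $j\le h/20$, and all of them fail. Choose one uniformly at random.

For $2\le i<q$, call step $i$ \emph{active} if $x_i$ is placed and the sequence $\pi_i$ after its image has length at least $h/20$. Let $a_i$ be the number of candidates of the parent of $x_{i+1}$ in $\pi_i$. An active step is \emph{slow} if $a_i<1.3D|\pi_i|/h$, and \emph{very slow} if $a_i<0.8D|\pi_i|/h$.

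Given everything up to the image of $x_i$, the order of $\pi_i$ is uniform. So an active step that is not very slow places $x_{i+1}$, and advances along the ordering by $(|\pi_i|+1)/(a_i+1)\le|\pi_i|/a_i$ positions in expectation. If no step is very slow, the active steps advance by at least $0.9h$ in total, because the start fails. Let $\alpha$ and $\beta$ be the expected numbers of slow and very slow steps. Then
\[0.9h(1-\beta)\le D\cdot\frac{h}{1.3D}+\alpha\cdot\frac{h}{0.8D},\]
and hence $\beta+\alpha/D\ge0.1$.

Apply Lemma~\ref{symmetry} to the tree on $x_1,\dots,x_i$. The number of starts for which step $i$ is slow is at most the number of starts whose head $\pi$ has length at least $h/20$ and contains fewer than $1.3D|\pi|/h$ neighbors of $v_1$. Vertices $v_1$ of degree less than $1.4D$ contribute at most $1.4Dn_1(h-1)!$ of these.

Now let $v_1$ have degree $b\ge1.4D$. Given $j$ and $v_j$, the number of its neighbors in the head is hypergeometric with mean $\mu\ge(b-1)|\pi|/h$. Such a variable is at most $0.95\mu$ with probability at most $e^{-\mu/800}$ \cite[Theorem 2.10]{JLR}. So $v_1$ contributes at most $be^{-(b-1)/16000}(h-1)!\le D^{-4}(h-1)!$.

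Thus step $i$ is slow for at most $(1.4Dn_1+hD^{-4})(h-1)!$ starts. In the same way it is very slow for at most $(0.9Dn_0+hD^{-4})(h-1)!$ starts. Summing over the steps, $\beta+\alpha/D\ge0.1$ gives
\[\frac{D|N|}{300}\le D(0.9Dn_0+hD^{-4})+1.4Dn_1+hD^{-4}.\]
This implies the required bound on $|N|+n_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{large-s}]
Suppose that $s+\Delta_Y\le2\eta D$. We separate the vertices of high degree and show that about $n$ or more edges must leave them. Lemmas~\ref{unbalanced} and~\ref{rooted} will show that the number is much smaller.

Put $f=|F|$ and $\kappa'=2^f\kappa+f$. Let $\varepsilon>0$ be small in terms of $f$, $D$ and $\kappa$. Consider the sequence that begins with $\lceil2f/\varepsilon\rceil$ and continues by $M\mapsto M^{4D}$. The degree sum of $G$ is at most $2fn$. So one of the first $\lceil2f/\varepsilon\rceil$ terms $M$ has the property that the degrees in $(M,M^{4D}]$ sum to at most $\varepsilon n$. Note that $M$ is bounded.

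Let $W$ be the set of vertices of degree more than $M$, and let $H=G-W$. Then
\[|W|\le\frac{\varepsilon n}{M}+\frac{2fn}{M^{4D}}\le\frac{2\varepsilon n}{M},\qquad e(G[W])\le f|W|\le\varepsilon n.\]
Let $L$ be the set of vertices of $H$ with at least $s+\Delta_Y$ neighbors in $W$.

\begin{claim}\label{cl:L}
$|L|\le\kappa'|W|$.
\end{claim}

Suppose not. While some vertex of $W$ has between $1$ and $\kappa'$ neighbors in $L$, delete those neighbors from $L$. A nonempty set $L'$ remains, and each vertex of $W$ with a neighbor in $L'$ has more than $\kappa'$ of them.

Root the components of $F$ in $Y$. We embed $Y$ in $L'$ and $X$ in $W$ from the roots downwards, placing each $Y$-vertex together with its children. There are more than $\kappa'$ possible images for a $Y$-vertex. At most $f$ are used, and at most $2^f\kappa$ have more than $s$ used neighbors. Any other one has at least $\Delta_Y$ unused neighbors in $W$. Thus $F\subseteq G$, which proves the claim.

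\medskip
By Claim~\ref{cl:L}, both $|L|$ and the number of edges meeting $L$ are at most $2\varepsilon\kappa'n$. Every other vertex of $H$ has at most $2\eta D$ neighbors in $W$, and so at least $0.9D$ in $H$.

The graph $H$ contains no $T_i$. Otherwise deleting a copy would remove boundedly many edges and leave an $(F-T_i)$-free graph, contrary to minimality. As $2e(H)\ge0.8Dn$, Theorem~\ref{ES} gives $t_1\ge0.8D\ge d/3$. Minimality now also shows that
\begin{equation}\label{one}
\text{no copy of $T_1$ in $G$ has exactly one vertex in $W$,}
\end{equation}
since deleting such a copy would remove only $n+O(1)$ edges.

Let $E$ be the number of edges between $W$ and $H$. Then $2e(H)\ge dn-2E-2\varepsilon n$. On the other hand, $t_2\le d$ and Theorem~\ref{ES} give $2e(H)\le(d-2)n$. Therefore
\begin{equation}\label{E}
E\ge(1-\varepsilon)n,\qquad d|H|-2e(H)\le3E.
\end{equation}

As $k\ge2$, some component of $F$ has $a\le D/2$ vertices in $X$. Put $\gamma=d-a+1\ge1.5D-1$. The other color class of this component has at most $\gamma+1$ vertices. Apply Lemma~\ref{unbalanced} to it, with $Z$ the set of vertices of degree more than $\gamma$ in $H$. We obtain
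\[\sum_{w\in V(H)\setminus Z}(\gamma-\deg_H(w))\le(\gamma+a-1)|H|-2e(H)\le3E.\]
So at most $40E/D$ vertices have degree less than $1.4D$ in $H$.

Consider the branches of $T_1$ at a centroid, each rooted at its neighbor of the centroid. By \eqref{basic} each has order at most $D$, and their total order is at most $2D$. By repeatedly merging the two smallest groups, we divide them into at most three groups, each of total order at most $D$. Identify the roots within each group and apply Lemma~\ref{rooted}. The set $N$ of vertices of $H$ that fail to support some branch satisfies
\[|N|\le1500\left(\frac{40E}{D}+2\varepsilon\kappa'Dn\right)+\frac{3n}{D^3}.\]

No vertex of $W$ has more than $M^{3D}$ neighbors in $V(H)\setminus N$. Otherwise, as $\Delta(H)\le M$, we could choose $2D$ of them at pairwise distance more than $2D$ in $H$. Branches rooted at these would be disjoint, contradicting \eqref{one}. By the choice of $M$, the number of edges between $W$ and $V(H)\setminus N$ is thus at most $\varepsilon n+M^{3D}\cdot2fn/M^{4D}\le2\varepsilon n$. For small $\varepsilon$ we conclude that
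\[E\le2\varepsilon n+2\varepsilon\kappa'n+2\eta D|N|\le0.12E+n/2.\]
This contradicts \eqref{E}.
\end{proof}

\section{Forests with small degrees}\label{sec:degree}

It remains to prove Theorem~\ref{main}(iii). After adjusting $C$ we may take $\Delta=\max\{2,\Delta(F)\}$. Suppose that $(F,d_0)$ is bad, where $d_0=\rho(F)\ge C\Delta^{10}-2$.

Pass to a minimal bad pair. While $d\ge d_0/2$, each deletion that lowers $d$ removes a component of order at least $d_0/6$. By \eqref{basic} there are fewer than $7\Delta$ of these, so $d$ never falls below $d_0-14\Delta$. We may therefore assume that $(F,d)$ is minimal and that $D/\Delta^{10}$ exceeds any absolute constant we need. Lemma~\ref{large-s} gives $s\ge\eta D$. We first improve this bound, and then check the hypotheses of Lemma~\ref{finish}.

\begin{claim}\label{cl:m}
$m=O(\Delta^5)$, with an absolute implied constant.
\end{claim}

\begin{proof}
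Put
\[\theta=\left\lfloor\frac{\eta D}{9\Delta}\right\rfloor,\qquad \ell=\frac{30\Delta}{\eta},\qquad L=10\Delta\ell^2.\]
Then $2D/\ell<\theta$ and $2\ell^2\le\theta$. Supposing that $m\ge3\ell\Delta L$, we embed $F$ in $\Gamma$.

Root each component of $F$ at a centroid. The \emph{trunk} consists of the vertices with at least $L$ descendants. Each $Y$-vertex in it has a child in $X$, so it has at most $2D$ vertices. The number $\lambda$ of trunk vertices with no trunk child is at most $|F|/L\le D/(5\ell^2)$.

Call a trunk vertex $y$ \emph{straight} if it begins a descending path $y=y_0,\dots,y_{2\ell}$ in which every vertex has exactly one trunk child. At most $2\lambda$ trunk vertices do not have exactly one trunk child, so at most $2\lambda(2\ell+1)$ are not straight. Hence the roots in the trunk and the trunk children of non-straight vertices together number at most
\begin{equation}\label{trunk}
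\lambda+2\lambda(2\ell+1)+\lambda\le5\ell\lambda\le D/\ell.
\end{equation}
A \emph{side tree} is the tree of descendants of a non-trunk child of a trunk vertex. Any $2\ell+1$ trunk vertices and their side trees have at most $3\ell\Delta L\le m$ vertices in total.

Let $R_0$ be the set of vertices of $J$ with at least $\theta$ heavy neighbors. It contains $v^*$. For $0\le i<\ell$, let $R_{i+1}$ be the set of vertices of $J$ with at least $2\ell$ neighbors in $R_i$.

\medskip\noindent\textbf{Case (1):} $R_\ell\ne\emptyset$.

From a vertex of $R_\ell$ we can greedily descend to $R_0$ along two otherwise disjoint paths of length $\ell$. So $J$ contains a path $\Pi$ of length $2\ell$ with both ends in $R_0$.

Embed each component of order less than $L$ greedily in its own copy of $J$. Place the other roots on distinct heavy neighbors of an end of $\Pi$. Every heavy vertex we use will be adjacent to an end of $\Pi$.

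Let $y$ be a child of a vertex already placed on a heavy vertex $u$. In a new copy of $J$, place $y$ on an end of $\Pi$ adjacent to $u$. If $y$ is not in the trunk, embed its descendants greedily. If $y$ is straight, place $y_0,\dots,y_{2\ell}$ along $\Pi$, add their side trees greedily, and place the trunk child of $y_{2\ell}$ on an unused heavy neighbor. If $y$ is any other trunk vertex, add its side trees greedily and place its trunk children on unused heavy neighbors.

The whole path $\Pi$ is used at most $D/\ell$ times. By \eqref{trunk} we need at most $2D/\ell<\theta$ heavy vertices, so an unused heavy neighbor is always available.

\medskip\noindent\textbf{Case (2):} $R_\ell=\emptyset$.

Let $B$ be the set of vertices of $J$ that lie in no $R_i$. Each of them has at least $D-\theta-2\ell^2\ge D-2\theta$ neighbors in $B$. The \emph{level} of any other vertex is the largest $i$ for which it lies in $R_i$. A vertex of level $j$ has fewer than $2\ell$ neighbors in each $R_i$ with $i\ge j$. Since $m>2\ell^2$, it has a neighbor in $B$ or of lower level. So there is a path of length at most $\ell$ from $v^*$ to $B$. Extend it within $B$ to a path $\Pi$ of length $2\ell$.

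Proceed as in Case (1), but use only heavy neighbors of $v^*$, always place $y$ on $v^*$, and change the rule for straight vertices as follows. If $y$ is straight and has at most $D-2\theta$ descendants, place $y_0,\dots,y_{2\ell}$ along $\Pi$, add their side trees greedily, and then embed all remaining descendants greedily in $B$. If $y$ has more descendants, treat it as though it were not straight.

A branch at a centroid has order at most $D$. Its vertices with more than $D-2\theta$ descendants lie on one descending path, so there are at most $2\theta$ of them. By \eqref{basic}, at most $4\Delta$ branches contain such a vertex. So we need at most $D/\ell+8\Delta\theta\le9\Delta\theta\le s$ heavy vertices, and $v^*$ has that many.

\medskip
In both cases $F\subseteq\Gamma$, a contradiction.
\end{proof}

By Claim~\ref{cl:m} we may assume that $D\ge100\Delta^5m$. Recall that $\sigma>D-m$.

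Any $2\Delta^2m$ vertices of $F$ include a scattered set of size $m$. To find it, root the components, repeatedly select a deepest remaining vertex $v$, and discard all remaining vertices within distance $4$ of $v$. These all lie within distance $2$ of the grandparent of $v$, or of the root if there is no grandparent. So each selection discards at most $\Delta^2+1$ vertices.

\begin{claim}
$F$ is flexible.
\end{claim}

\begin{proof}
Any scattered $m$-subset of $X$ satisfies (F1). For (F2) it is enough to find an $r$-admissible set with at least $4\Delta^2m$ free vertices. We can then choose $X_0$ among them, and at least $2\Delta^2m\ge3\Delta$ of them are at distance more than $2$ from $X_0$.

Suppose that there is no such set. Put $c=d-2r+2$ and $g=D-r$, so that $g\le m$ and $g\le c/2$. If $S$ is independent, then every $X$-vertex at distance more than $2$ from $X\setminus S$ is free. Since $\sigma-2\Delta^3m\ge4\Delta^2m$, every $r$-admissible set must omit more than $\Delta m$ vertices of $X$. This has two consequences.

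First, fewer than $2\Delta^2m$ vertices of $X$ have degree less than $c$. Otherwise removing a scattered set of $g$ of them from $X$ gives an $r$-admissible set. In particular $c\le\Delta$.

Second, call $y\in Y$ \emph{cheap} if it has degree at least $2$ and all its neighbors have degree at most $c$. Fewer than $2\Delta^2m$ vertices are cheap. Otherwise add a scattered set of $g$ cheap vertices to $X$ and remove their neighbors. The result is independent and has size at most $\sigma-g\le r$. Its deletion leaves only isolated vertices and stars of order at most $c$, and it omits at most $\Delta m$ vertices of $X$.

Now take the set in \eqref{few}, and let $F'$ be the union of the at most $g$ components in which it differs from $X$. Put $X'=X\cap V(F')$. All of $X\setminus X'$ is free, so $|X'|\ge D-5\Delta^2m$. By \eqref{basic}, $e(F')\le g(d+1)\le cD$. Therefore
\[\sum_{x\in X'}(\deg(x)-c)\le5c\Delta^2m.\]
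The negative terms sum to at least $-2c\Delta^2m$, so at most $7\Delta^3m$ vertices of $X'$ have degree more than $c$. Counting their neighbors and the cheap vertices, at most $8\Delta^4m$ of the $Y$-vertices of $F'$ have degree at least $2$. As $F'$ has at most $g$ components,
\[\frac D2\le|X'|-g\le\sum_{y\in Y\cap V(F')}(\deg(y)-1)\le8\Delta^5m,\]
a contradiction.
\end{proof}

\begin{claim}
$|P|<m$.
\end{claim}

\begin{proof}
Let $P'$ be the set of vertices of $P$ with at least $\Delta m$ neighbors in $A$. By Lemma~\ref{finish}, $|P'|<m$. Suppose that $B=P\setminus P'$ is nonempty. Then $G[B]$ has minimum degree at least $D/2-\Delta m-m\ge D/3$.

If $t\le D/6$, take a union of components with between $D/6$ and $D/3$ vertices. It contains at least $D/(12\Delta)\ge m$ vertices of $X$. Embed it greedily in $G[B]$ and complete the embedding from the rest of $X$. This is a contradiction, so $t>D/6$.

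Root $T_1$ and walk down from the root, always moving to a child with the most descendants. Each move divides the number of descendants by at most $2\Delta$. So there are non-root vertices $x\in X$ and $y\in Y$ whose trees of descendants $T_x$ and $T_y$ have order between $D/(24\Delta^2)$ and $D/6$. Each of these trees contains at least $D/(48\Delta^3)\ge m$ vertices of $X$.

Since $G$ is connected, some $b\in B$ has a neighbor $a\in U\cup A\cup P'$.
\begin{itemize}
\item If $a\in U$, embed $T_y$ in $G[B]$ with $y$ on $b$, and place the parent of $y$ on $a$.
\item If $a\in A$, embed $T_x$ in $G[B]$ with $x$ on $b$. Place the parent of $x$ on $a$, and its other neighbors in $U$.
\item If $a\in P'$, embed $T_y$ in $G[B]$ with $y$ on $b$. Place the parent of $y$ on $a$, its other neighbors in $A$, and their other neighbors in $U$.
\end{itemize}
All these choices can be made greedily, since $\Delta^2\le D/2$. In each case let $S$ consist of the vertices of $X$ that have not been placed outside $U$. Then $|S|\le\sigma-m\le s$, and completing the embedding from $S$ gives a contradiction.
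\end{proof}

Thus $F$ is flexible and $|P|$ is bounded, contrary to Lemma~\ref{finish}. This proves part (iii), and with it Theorem~\ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050, 2026.
\bibitem{BK} N. Bushaw and N. Kettle, Tur\'an numbers of multiple paths and equibipartite forests, \emph{Combin. Probab. Comput.} 20 (2011), 837--853.
\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.
\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.
\bibitem{FCY} X. Fang, Y. Chen and L. You, The Tur\'an number of path-star forests, arXiv:2305.11680, 2023.
\bibitem{Fr} B. Frederickson, Erd\H{o}s--S\'os via random cyclic orderings, arXiv:2609.21159, 2026.
\bibitem{GM} M. Goldberg and M. Magdon-Ismail, Embedding a forest in a graph, \emph{Electron. J. Combin.} 18 (2011), P99.
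\bibitem{Go} I. Gorgol, Tur\'an numbers for disjoint copies of graphs, \emph{Graphs Combin.} 27 (2011), 661--667.
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{LLP} B. Lidick\'y, H. Liu and C. Palmer, On the Tur\'an number of forests, \emph{Electron. J. Combin.} 20(2) (2013), P62.
\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os Conjecture, arXiv:2609.15893, 2026.
\bibitem{Zh} W. Zhang, Extremal graphs for disjoint union of stars and paths, arXiv:2608.15513, 2026.
\end{thebibliography}

\end{document}
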